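# Bounded gap degeneracy, intrinsic decoherence and loss of purity for bosons in a triple well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in a symmetric triple well, described by the Bose-Hubbard model with tunneling $J$ and interaction $U_0$. We prove that, whenever $U_0/J$ is transcendental, the degeneracy of every nonzero energy gap is bounded by a constant independent of $N$. No disorder or auxiliary perturbation is added. As a consequence, every bounded observable equilibrates from every SU(3) coherent state that is not stationary in mean field, with a temporal variance of order at most $N^{-1/2}$. Fock states with macroscopic tunneling also equilibrate. For coherent states at all but finitely many energies, the one-body purity settles at a value that stays away from 1 as $N$ grows.

## 1. Introduction

Ultracold bosons in a few potential wells are among the simplest systems in which one can watch an isolated gas relax. A condensate prepared out of equilibrium first oscillates as mean field (MF) theory predicts. Later the oscillations collapse, although the $N$-body state remains pure. Revivals are unavoidable at finite $N$, so the question is whether they occupy a vanishing fraction of the time as $N$ increases.

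Camacho-Guardian and Paredes [1] examined this *intrinsic decoherence* in the Bose-Hubbard (BH) triple well. For up to 150 particles they found numerically that the one-body density matrix stays near a stationary matrix, that its deviations in the Frobenius norm shrink with $N$, and that purity is lost. Later numerical work addressed chaos and eigenstate thermalization in triple wells [2, 3]. Rigorous MF estimates [4, 5] deteriorate exponentially in time and do not reach this regime.

General equilibration theorems [6–8] do reach infinite times, but they require that no energy gap be highly degenerate. This has been verified for generic local spin Hamiltonians with many independent couplings [9], and for chains with a perturbation added to remove resonances [10, 11]. Those proofs exhibit one nonresonant member of a family and then use a polynomial argument going back to [12]. Arithmetic methods are available for free fermions [13, 14]. None of this applies to the symmetric triple well. It has a single dimensionless coupling, and both of its solvable limits have gap degeneracies that grow with $N$.

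Here we bound the gap degeneracy of this model uniformly in $N$, and deduce equilibration and loss of purity without any spectral assumption. We know of no earlier bound of this kind for it. The proof follows strong-coupling series through their resonances, an idea familiar from the theory of Bloch varieties [15, 16].

The paper has four sections. Section 2 introduces the model and gives the spectral theorem. Section 3 treats intrinsic decoherence and purity. Section 4 discusses the scope of the results. The main algebraic step is proved in the Appendix.

## 2. The triple well in the one-level picture, energy gaps

We set $\hbar=1$ and consider, on the $N$-particle space,

$$H=-JT+U_0\sum_{i=1}^3 n_i(n_i-1),\qquad T=b_1^\dagger b_2+b_2^\dagger b_3+\text{h.c.},$$

with $\Lambda=U_0N/J$. Let $G_N$ be the largest number of ordered pairs of distinct eigenvalues that have the same difference. For $U_0=0$ the spectrum is equidistant and $G_N=2N$.

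**Theorem 1.** *There is an absolute constant $G$ such that $G_N\le G$ for every $N$ and every transcendental value of $U_0/J$.*

Only countably many couplings are thus excluded. To prove the theorem, write

$$H=U_0(D+xT-N),\qquad D=\sum_i n_i^2,\qquad x=-J/U_0 .$$

By Rellich's theorem [17], the eigenvalues of $D+xT$ and an orthonormal eigenbasis can be chosen analytic on the real $x$ axis. We call the distinct eigenvalue branches *levels*, and identify them with their Taylor series $E=E_0+E_1x+\cdots$.

In the basis $\prod_i(b_i^\dagger)^{n_i}|0\rangle$, both $D$ and $T$ have integer entries, so levels are algebraic over $\mathbb Q(x)$. A nonzero algebraic function of this kind vanishes only at algebraic $x$. It therefore suffices to count pairs of levels whose difference is a given nonzero *series* $\omega$. The Appendix proves the following.

**Proposition 1.** *There is a constant $G'$ such that, for every $N$ and every series $\omega$ with $\omega_0\ne0$, at most $G'$ pairs of levels satisfy $E-\tilde E=\omega$.*

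The proposition leaves out gaps that vanish at $x=0$, such as the tunneling splittings between mirror configurations. These can first appear at an order that grows with $N$. We avoid computing them by a Galois argument.

*Proof of Theorem 1.* The Galois group of the characteristic polynomial over $\mathbb Q(x)$ permutes the levels. Hence all conjugates of a gap $\omega$ have the same degeneracy. If one of them has a nonzero constant term, Proposition 1 applies.

Otherwise all conjugates of $\omega/x$ are power series, so the coefficients of its minimal polynomial have no pole at $x=0$. These coefficients also lie in $\mathbb Q[1/x]$, because $\omega/x$ is a difference of eigenvalues of $T+D/x$. They are therefore constants, and $\omega=cx$ with $c\neq0$. Letting $x\to\infty$ shows that $c$ is a difference of eigenvalues of $T$. Thus $c\in\sqrt2\,\mathbb Z$, and $c$ is irrational.

The slopes $E_1$ are eigenvalues of $T$ compressed to the eigenspaces of $D$. A hop conserves $D$ only if it exchanges two adjacent occupations that differ by one, and its amplitude is then an integer. A configuration allows two such hops only if $|n_1-n_2|=|n_3-n_2|=1$, which happens for at most four configurations. Apart from at most 12 states, the compressed matrix therefore splits into blocks of size one or two with integer eigenvalues.

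Since $E_1-\tilde E_1=c$ is irrational, each pair contains one of at most 12 levels. So there are at most 24 pairs, and $G=\max(G',24)$ works. ∎

## 3. Quantum dynamics

Throughout this section $U_0/J$ is transcendental, or equivalently $\Lambda$ is. A bar denotes the average over infinite time, and $C,c$ denote positive absolute constants.

### 3.1 Stationary states and intrinsic decoherence

Let $p_E$ be the weight of the initial state in the eigenspace of energy $E$, and let $p_{\max}=\max_Ep_E$. Theorem 1 of Short and Farrelly [8], at infinite time, bounds the temporal variance of the expectation of any operator $O$ by $G_N\|O\|^2\sum_Ep_E^2$. Our Theorem 1 then gives, for every initial state,

$$\overline{\big|\langle O\rangle_t-\overline{\langle O\rangle}\big|^2}\le G\,\|O\|^2\,p_{\max}.\tag{1}$$

The one-body density matrix is $\rho^R_{ij}=\langle b_j^\dagger b_i\rangle/N$. The quantity monitored in [1] is the Frobenius norm $\sigma(t)=\|\rho^R(t)-\overline{\rho^R}\|_F$. Since $\|b_j^\dagger b_i\|\le N$, equation (1) implies $\overline{\sigma^2}\le 9Gp_{\max}$.

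An SU(3) coherent state is $\varphi^{\otimes N}$, with $\varphi$ a unit vector in $\mathbb C^3$. Let $A$ be the adjacency matrix of the three wells, and define

$$h_\varphi=-JA+2U_0(N-1)\operatorname{diag}(|\varphi_i|^2),\qquad \kappa=|J|+|U_0|N,$$

$$V=\kappa^{-1}\big\|h_\varphi\varphi-\langle\varphi,h_\varphi\varphi\rangle\varphi\big\|\le2 .$$

Thus $V$ is the dimensionless initial speed of the MF motion.

**Theorem 2.** *For every $N$, every coherent state with $V>0$ and every operator $O$,*

$$\overline{\big|\langle O\rangle_t-\overline{\langle O\rangle}\big|^2}\le\frac{C\|O\|^2}{V^2\sqrt N},\qquad \overline{\sigma^2}\le\frac{C}{V^2\sqrt N}.$$

*Proof.* By (1), it suffices to show that $p_{\max}\le C/(V^2\sqrt N)$. Let $\Psi_t=e^{-iHt}\varphi^{\otimes N}$, and let $\varphi_t$ solve $i\dot\varphi_t=h_{\varphi_t}\varphi_t$ with $\varphi_0=\varphi$. Let $\mathcal N_t$ count the particles orthogonal to $\varphi_t$.

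We first need a moment bound of the standard type [4, 5]. Put $B=H-\sum_{l=1}^N(h_{\varphi_t})_l$. Then

$$\frac{d}{dt}\langle(\mathcal N_t+1)^2\rangle=i\langle[B,(\mathcal N_t+1)^2]\rangle .$$

Expand $B$ in the mode $c_0$ of $\varphi_t$ and two orthogonal modes $c_1,c_2$. The terms containing exactly one excited operator combine into multiples of $c_l^\dagger\mathcal N_tc_0$ and their adjoints. The only other terms that change $\mathcal N_t$ are $c_l^\dagger c_m^\dagger c_0c_0$, $c_l^\dagger c_m^\dagger c_rc_0$ and their adjoints. All coefficients are $O(|U_0|)$.

On the sector $\mathcal N_t=n\le N$, each of these terms has norm at most $C\kappa(n+1)$ and changes $n$ by at most two. Gronwall's inequality gives

$$\|(\mathcal N_t+1)\Psi_t\|\le C\qquad\text{for }\kappa|t|\le1 .$$

In the initial state $\Psi_0$, the variable $\mathcal N_t$ is binomial with parameters $N$ and $\theta_t=1-|\langle\varphi,\varphi_t\rangle|^2$. For such a variable $X$,

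$$\mathbb E\,(X+1)^{-2}\le2\,\mathbb E\,\frac1{(X+1)(X+2)}\le \frac{2}{N^2\theta_t^2}.$$

Also $\varphi_t=\varphi-ith_\varphi\varphi+O(\kappa^2t^2)$. Hence $\theta_t\ge(V\kappa t/2)^2$ for $|t|\le\tau=cV/\kappa$, with $c\le1/2$ small enough. For these times,

$$|\langle\Psi_0,\Psi_t\rangle|\le\|(\mathcal N_t+1)^{-1}\Psi_0\|\,\|(\mathcal N_t+1)\Psi_t\|\le\frac{C}{NV^2\kappa^2t^2}.$$

The Fejér kernel is nonnegative, so for each eigenvalue $E$,

$$p_E\le\frac1\tau\int_{-\tau}^{\tau}\Big(1-\frac{|t|}\tau\Big)e^{iEt}\langle\Psi_0,\Psi_t\rangle\,dt\le\frac1\tau\int_{\mathbb R}\min\Big(1,\frac{C}{NV^2\kappa^2t^2}\Big)dt\le\frac{C}{V^2\sqrt N}.\quad∎$$

The bound is uniform in the coupling, so it covers two different limits.

- At fixed $\Lambda$, the speed $V$ has a positive limit unless $\varphi$ is a MF stationary state.
- At fixed $U_0/J$, the scaling used in [1], $V^2\to4[\sum_i f_i^3-(\sum_i f_i^2)^2]$, where $f_i=|\varphi_i|^2$. This is positive unless all occupied wells are equally populated.

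In both cases, Chebyshev's inequality shows that $\sigma(t)$ exceeds any fixed tolerance during a fraction $O(N^{-1/2})$ of the time at most. In the eigenbasis of $\overline{\rho^R}$, the preferred basis of [1], the off-diagonal elements are bounded by $\sigma(t)$. The first inequality of Theorem 2 gives the same conclusion for every few-body density matrix.

**Corollary.** *Fix $\Lambda$. For Fock states with $n_i/N\to f_i$ and $f_2(f_1+f_3)>0$, one has $p_{\max}\to0$, and hence $\overline{\sigma^2}\to0$.*

*Proof.* Expand a fixed moment of $(H-\langle H\rangle)/JN$ as a sum over sequences of hops. The diagonal factors are $O(1/N)$, and the hopping factors tend to $-\sqrt{f_if_j}$. The moments therefore converge to those of

$$-2\sqrt{f_1f_2}\cos\phi_1-2\sqrt{f_2f_3}\cos\phi_2,$$

with independent uniform angles. This law has compact support and no atoms. So the distribution functions converge uniformly, and the largest atom tends to zero. ∎

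### 3.2 Purity

The one-body purity is $\mathcal P(t)=\operatorname{Tr}\rho^R(t)^2$. It equals 1 for a coherent state. The MF energy per particle, in units of $J$, is

$$\varepsilon(\varphi)=-\langle\varphi,A\varphi\rangle+\Lambda\sum_i|\varphi_i|^4 .$$

Its critical points on the unit sphere are the MF stationary states. Being a polynomial on a sphere, it has finitely many critical values.

**Theorem 3.** *Fix $\Lambda$, and let $\varepsilon(\varphi)$ be a noncritical value. There is $\delta>0$ such that, for all large $N$, the number $\mathcal P_N=\operatorname{Tr}\big(\overline{\rho^R}\big)^2$ satisfies*

$$\mathcal P_N\le1-\delta,\qquad \overline{(\mathcal P(t)-\mathcal P_N)^2}=O(N^{-1/2}).$$

*Proof.* The second statement follows from $|\mathcal P(t)-\mathcal P_N|\le2\sigma(t)$ and Theorem 2, since $\varphi$ is not stationary.

For the first, let $\Gamma$ be the two-body density matrix of the time-averaged state, and put $P=\sum_i|ii\rangle\langle ii|$. The time-averaged state commutes with $H$ and has the initial energy. Taking partial traces gives

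$$[A,\overline{\rho^R}]=2\Lambda(1-\tfrac1N)\operatorname{Tr}_2[P,\Gamma],$$

$$-\operatorname{Tr}A\overline{\rho^R}+\Lambda(1-\tfrac1N)\operatorname{Tr}P\Gamma=\varepsilon(\varphi)+O(1/N).$$

Suppose that $\mathcal P_N\to1$ along a subsequence. Along a further subsequence, $\overline{\rho^R}\to|\chi\rangle\langle\chi|$ for some $\chi$. A state with pure marginals is a product, so $\Gamma\to|\chi\chi\rangle\langle\chi\chi|$. In the limit, the first identity says that $\chi$ is a critical point of $\varepsilon$, and the second says that $\varepsilon(\chi)=\varepsilon(\varphi)$. This contradicts the hypothesis. ∎

## 4. Final remarks

For almost every coupling, the interaction alone reduces the gap degeneracy of the symmetric triple well from $2N$ to a constant. This proves the stationarity observed in [1] for non-stationary coherent states at fixed $\Lambda$, with a rate. It also shows that, at noncritical energies, the loss of purity is macroscopic and persists for most times.

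The results have limits. The constant $G$ comes from a compactness argument and is not explicit. The theorems do not cover algebraic couplings, including the exact value $U_0/J=0.05$ used in [1], although they cover values arbitrarily close to it. All averages are over infinite time, so we obtain no relaxation time. We do not claim that the exponent $1/2$ is optimal or that the mixing is maximal. The extension to more wells remains open.

## Appendix. Proof of Proposition 1

An unbounded degeneracy will produce a continuous family of configurations with the same gap. We then show that such a family forces $\omega_0=0$.

### A.1 Strong-coupling series at an arbitrary point

Let $\mathcal L$ be the lattice generated by $\alpha=(1,-1,0)$ and $\beta=(0,-1,1)$. The *hops* are $\pm\alpha$ and $\pm\beta$. For a point $a$ with coordinates in a field of characteristic zero and $\sum_i a_i=N$, put

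$$Q(a)=a\cdot a,\qquad u=a\cdot\alpha,\qquad w=a\cdot\beta .$$

Then

$$Q(a)=\tfrac13N^2+\tfrac23(u^2-uw+w^2),\tag{A1}$$

$$Q(a+i\alpha+j\beta)-Q(a)=2(iu+jw+i^2+ij+j^2).\tag{A2}$$

On functions $\psi$ on $\mathcal L$ whose values are power series, define $D+xT$ by

$$((D+xT)\psi)(v)=Q(a+v)\psi(v)+x\sum_{|i-j|=1}(a_j+v_j+1)\,\psi(v+\mathbf e_j-\mathbf e_i).$$

Thus the amplitude of a hop is the occupation of the well it leaves. Let $\mathrm{Sp}(a)$ be the set of power series $E$ for which $(D+xT)\psi=E\psi$ has a nonzero solution. This set is unchanged by translating $a$ by $\mathcal L$, and by the mirror $a_1\leftrightarrow a_3$.

The set $R(a)=\{v:Q(a+v)=Q(a)\}$ is finite. Indeed, it lies in the sublattice on which $a\cdot v$ is rational, and there it is bounded by positive definiteness.

We use Bloch's effective Hamiltonian [18] in the following form.

**Lemma 1.** *Let $\mathcal A$ be a subring containing the $a_i$. Let $R\subset\mathcal L$ be finite, with $Q(a+v)-Q(a+z)$ invertible in $\mathcal A$ for all $v\in R$, $z\notin R$. There is an $R\times R$ matrix $M$ over $\mathcal A[[x]]$, with $M_0=\operatorname{diag}Q(a+v)$, having this property: a series $E$ with $E_0\in Q(a+R)$ lies in $\mathrm{Sp}(a)$ if and only if $\det(E-M)=0$.*

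*Proof.* Let $\Pi$ denote restriction to $R$. We solve $(D+xT)W=WM$ with $\Pi W=1$, starting from the inclusion $W_0$. At order $n\ge1$ this reads $M_n=\Pi TW_{n-1}$ and, for $z\notin R$,

$$[Q(a+v)-Q(a+z)]\,(W_n)_{zv}=\Big(TW_{n-1}-\sum_{l=1}^{n-1}W_{n-l}M_l\Big)_{zv}.\tag{A3}$$

By induction, $(W_n)_{zv}$ and $(M_n)_{zv}$ vanish when $z$ is more than $n$ hops from $v$. The matrix $W$ maps eigenvectors of $M$ to nonzero solutions.

Conversely, let $\psi\ne0$ be a solution, and put $\xi=\psi-W\Pi\psi$. Then $\Pi\xi=0$ and

$$(D+xT-E)\xi=-W(M-E)\Pi\psi=xW\Pi T\xi,$$

where the last equality follows by applying $\Pi$ to the first. Since $D-E$ is invertible outside $R$, the function $\xi$ is divisible by every power of $x$. Hence $\xi=0$, and $\Pi\psi$ is an eigenvector of $M$. ∎

Call $a$ *free* if $1,u,w$ are linearly independent over $\mathbb Q$, and *special* otherwise. For free $a$ we have $R(a)=\{0\}$, so there is a unique $e(a)\in\mathrm{Sp}(a)$ with constant term $Q(a)$. Its coefficients are fixed rational functions of $a$ over $\mathbb Q$, whose denominators are products of the expressions (A2).

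### A.2 From many pairs to a family

At $x=0$, the analytic eigenbasis is an invertible matrix in the Fock basis, so some term of its determinant is nonzero. We can therefore give distinct levels distinct Fock labels $a$, such that the eigenvector has a nonzero $a$ component at $x=0$. Then $E_0=Q(a)$. Written in the basis $\prod_i(b_i^\dagger)^{n_i}|0\rangle$ and extended by zero, this eigenvector solves the equation of A.1.

Suppose that Proposition 1 fails. Take a sequence of particle numbers and gaps, with $\omega_0\neq0$, whose degeneracies tend to infinity. Let $F$ be the ultrapower of $\mathbb C$ along a nonprincipal ultrafilter [19]. It is algebraically closed. The particle numbers define $N\in F$, which is transcendental over $\mathbb Q$. The gaps define $\omega\in F[[x]]$, with $\omega_0\ne0$.

Let $k$ be the algebraic closure in $F$ of $\mathbb Q(N,\omega_0,\omega_1,\dots)$. We call its elements *constants*. The field $k$ is countable, while an ultraproduct of finite sets whose sizes tend to infinity is uncountable. Since the labels are distinct, we can choose a sequence of pairs whose first label is not in $k^3$.

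Each coefficient of each row of the eigenvalue equation is a finite sum, so the equation passes to $F$. We obtain points $a,\tilde a$ with coordinate sum $N$, and series with

$$E\in\mathrm{Sp}(a),\quad \tilde E=E-\omega\in\mathrm{Sp}(\tilde a),\quad E_0=Q(a),\quad\tilde E_0=Q(\tilde a),\tag{A4}$$

where $a$ is nonconstant. We shall prove that $Q(a)=Q(\tilde a)$, which contradicts $\omega_0\neq0$.

Both points come from sequences of Fock configurations, which has two consequences. None of their coordinates is a negative integer. Moreover, if $u$ is nonconstant, any polynomial relation over $\mathbb Q$ among the $a_i$ holds for Fock configurations with infinitely many values of $u$. The same is true for $w$ and for $\tilde a$.

### A.3 One of the points is free and nonconstant

By symmetry, let this point be $a$. Suppose that $a,\tilde a$ lie in a function field $K$ of one variable, over an algebraically closed field containing $k$. Call an integer $m\ne0$ *admissible for $\alpha$* if $K$ has a place $\mathfrak p$ at which:

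- $a$ and $\tilde a$ are finite;
- $u=-m$ and $w\notin\mathbb Q$;
- neither $a_1$ nor $a_2$ is a negative integer.

Admissibility for $\beta$ is the mirror notion.

**Lemma 2.** *Assume (A4), with $a$ free. If $m$ is admissible for $\alpha$, there is $v_m\in\mathcal L$ such that $e(a+m\alpha)-\omega$ lies in $\mathrm{Sp}(\tilde a)$ and has constant term $Q(\tilde a+v_m)$. In particular,*

$$2mu+2m^2=2\tilde a\cdot v_m+|v_m|^2.\tag{A5}$$

*If $\tilde a$ is free and infinitely many $m$ are admissible, then $v_m=m\gamma$ for a fixed rational vector $\gamma$, with $|\gamma|^2=2$ and $u=\tilde a\cdot\gamma$.*

*Proof.* Let $\mathcal O$ be the valuation ring of $\mathfrak p$. By (A2), $R(a(\mathfrak p))=\{0,m\alpha\}$. Apply Lemma 1 over $\mathcal O$ with this set, indexing its two states by 0 and 1. The monic quadratic $f(Y)=\det(Y-M)$ has the roots $e(a)$ and $e(a+m\alpha)$, and

$$(e(a)-M_{00})(e(a)-M_{11})=M_{01}M_{10}.$$

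The shortest path between the two states is unique. By (A3), the right side starts at order $x^{2|m|}$, with a coefficient equal to a unit of $\mathcal O$ times the product of the amplitudes along this path and back. At $\mathfrak p$ that product is

$$\prod_{l=1}^{|m|}(a_1+l)^2\quad(m>0),\qquad \prod_{l=1}^{|m|}(a_2+l)^2\quad(m<0).$$

It is nonzero by admissibility. If $e(a)$ belonged to $\mathcal O[[x]]$, the first nonzero coefficient on the left would be a multiple of $u+m$, and would vanish at $\mathfrak p$. Hence $e(a)\notin\mathcal O[[x]]$.

The ring $\mathcal O[[x]]$ is regular and local, hence integrally closed. So $f$ is irreducible over its fraction field.

Now apply Lemma 1 to $\tilde a$ over $\mathcal O$, with the set $R(\tilde a(\mathfrak p))$, obtaining $\tilde M$. The polynomial $\det(Y-\omega-\tilde M)$ has coefficients in $\mathcal O[[x]]$ and has the root $e(a)$. It is therefore divisible by $f$, and also has the root $e(a+m\alpha)$. This proves the first assertion, and comparing constant terms gives (A5).

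Finally, divide (A5) by $2m$. If $\tilde a$ is free, linear independence shows that $\gamma=v_m/m$ does not depend on $m$. Then $u-\tilde a\cdot\gamma=m(|\gamma|^2/2-1)$ for infinitely many $m$, so both sides vanish. ∎

**Lemma 3.** *In the setting of A.2, let $u$ be nonconstant and $w\notin\mathbb Q[u]$. For a suitable $K$, infinitely many integers are admissible for $\alpha$.*

*Proof.* Complete $u$ to a transcendence basis of $k(a,\tilde a)$ over $k$. Let $k'$ be the algebraic closure of the field generated over $k$ by the other basis elements, and put $K=k'(a,\tilde a)$. Every value of $u$ is attained at some place. We discard the finitely many poles of $a$ and $\tilde a$. There are three cases.

*(i) The pair $(u,w)$ satisfies an irreducible equation over $\mathbb Q$.* If its degree in $w$ were one, $w$ would be a rational function of $u$ taking integer values at infinitely many integers. It would then be a polynomial, which is excluded. So the degree is at least two. By Hilbert's irreducibility theorem [20], the equation stays irreducible of the same degree for infinitely many integer values of $u$. At the corresponding places, $w$ is an irrational algebraic number. The values $a_1=(N+2u-w)/3$ and $a_2=(N-u-w)/3$ are transcendental.

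*(ii) The pair $(a_1,a_2)$ satisfies an irreducible equation over $\mathbb Q$.* This curve has points in $\mathbb Z_{\ge0}^2$ with infinitely many values of $u$. It is therefore absolutely irreducible, and each of these points lies under a place of $K$. There $w=N-a_1-2a_2$ is transcendental.

*(iii) Neither pair is algebraically dependent over $\mathbb Q$.* An irreducible plane curve with infinitely many rational points satisfies an equation over $\mathbb Q$. Hence only finitely many places give rational values to $(u,w)$ or to $(a_1,a_2)$. At every other place where $u$ is an integer, $w,a_1,a_2\notin\mathbb Q$. ∎

At least one of $u,w$ is nonconstant. If $u$ is nonconstant and $w\in\mathbb Q[u]$, the degree is at least two because $a$ is free. Then $w$ is nonconstant and $u\notin\mathbb Q[w]$. After a mirror reflection if necessary, we may therefore assume that Lemma 3 applies to $\alpha$.

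**The point $\tilde a$ is free.** Suppose instead that it is special. By (A5), $u$ lies in the rational span of $1,\tilde u,\tilde w$. This span has dimension at most two, so it equals $\mathbb Q+\mathbb Qu$. The identity $Q(a)-Q(\tilde a)=\omega_0$ becomes

$$w^2-uw=q_2u^2+q_1u+q_0,\qquad q_1,q_2\in\mathbb Q,\quad q_0\in k .$$

If $w$ is constant, this gives $w=-q_1$, contradicting freeness. If $u\in\mathbb Q[w]$, its degree is at least two, and the highest power of $w$ cannot cancel. In the remaining case, Lemmas 3 and 2 apply to $\beta$ and give $w\in\mathbb Q+\mathbb Qu$. This again contradicts freeness.

**The two energies agree.** Lemma 2 now gives $\gamma$, with $|\gamma|^2=2$ and $u=\tilde a\cdot\gamma$, such that

$$e(a+t\alpha)-e(\tilde a+t\gamma)=\omega$$

for infinitely many integers $t$. Each coefficient of this identity is rational in $t$, so the identity holds for an indeterminate $t$.

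The free points $a+t\alpha$ and $\tilde a+t\gamma$ thus satisfy (A4) over $F(t)$. Every $m\ge1$ is admissible for $\beta$ at this pair. Indeed, at the place $t=-w-m$, the point $a+t\alpha$ has scalar products $u-2w-2m\notin\mathbb Q$ with $\alpha$ and $-m$ with $\beta$. Its last two coordinates are $a_3+m$ and $a_3$, which are not negative integers.

A second use of Lemma 2 gives $\gamma'$ with $|\gamma'|^2=2$ and $w+t=(\tilde a+t\gamma)\cdot\gamma'$. Hence $\gamma\cdot\gamma'=1$ and $w=\tilde a\cdot\gamma'$. The basis $\gamma,\gamma'$ has the same Gram matrix as $\alpha,\beta$, and $\tilde a$ has the scalar products $u,w$ with it. By (A1), $Q(\tilde a)=Q(a)$.

### A.4 Both points are special

If A.3 does not apply, then $a$ is special. So $u,w$ are affine functions, with rational coefficients, of a nonconstant parameter $s$. By (A1), $Q(a)$ is quadratic in $s$, and so $\tilde a$ is nonconstant. Hence $\tilde a$ is special too, with a parameter $\tilde s$. We show that a pole of the coefficient $E_2$ determines the value of $Q$ at that pole.

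By (A2), $R(a)$ lies on a line through the origin, so it equals $\{0\}$ or $\{0,v\}$. For this set, Lemma 1 gives

$$M_1=\Pi T\Pi,\qquad M_2=\Pi T\,(Q(a)-D)^{-1}(1-\Pi)\,T\Pi .$$

The diagonal entry of $M_2$ at $a$ is

$$\frac{a_1(a_2+1)}{2(u-1)}-\frac{a_2(a_1+1)}{2(u+1)}+\frac{a_3(a_2+1)}{2(w-1)}-\frac{a_2(a_3+1)}{2(w+1)},\tag{A6}$$

omitting any hop that stays in $R(a)$. The entry at $a+v$ has the same form.

If $v$ is a hop, $M_1$ is off-diagonal with nonzero entries and $M_2$ is diagonal, so $E_2=\frac12\operatorname{Tr}M_2$. Otherwise $M_1=0$, and $E_2$ is an eigenvalue of $M_2$.

Put $\nu=N/3+1/2$, and work in the function field $k(s,\tilde s,E_2)$ of one variable.

**Lemma 4.** *(a) At any pole of $E_2$ where $s$ is finite, $s$ takes a rational value $s_0$. Moreover, $(s-s_0)E_2$ takes a nonzero value*

$$r=\lambda(\nu+\eta)^2+\mu(\nu-\eta)^2,\qquad\lambda,\mu,\eta\in\mathbb Q,$$

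*and $Q(a)=N^2/3+1/2+6\eta^2$ there. (b) There is such a pole with $\lambda+\mu\ne0$.*

*Proof.* (a) A term of (A6) is singular only where two adjacent occupations differ by one. There $s$ is rational, and the occupations are $\nu+\eta$, $\nu+\eta-1$ and $N/3-2\eta$, with $\eta\in\mathbb Q$. The numerator equals $(\nu+\eta)^2$, and $Q$ has the stated value. The states of $R(a)$ share $Q$, so they share $\eta^2$. This proves (a) when $R(a)=\{0\}$ or $v$ is a hop.

In the other cases, let $m_0,m_1$ be the diagonal entries of $M_2$. Where the off-diagonal entries are finite, so is $(E_2-m_0)(E_2-m_1)$. Then $E_2$ differs from one diagonal entry by a finite term, and (a) follows.

An off-diagonal entry can be singular only if $v=\pm\alpha\pm\beta$ and an intermediate state becomes resonant. By (A2), $u+w$ is then an odd integer for both states, so the intermediate state is the only resonant neighbor of either. The polar part of $M_2$ has rank one, and $\det M_2$ has at most a simple pole. The residue of the trace is a nonzero rational multiple of a sum of two terms $(\nu\pm\eta)^2$. Now (a) follows from $E_2=\operatorname{Tr}M_2-\det M_2/E_2$.

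(b) Suppose first that $R(a)=\{0\}$, or that $v$ is more than two hops from the origin. After replacing $a$ by $a+v$ if necessary, $E_2$ equals (A6). Its coefficient of $\nu^2$ is

$$\frac1{u^2-1}+\frac1{w^2-1}.$$

The nonconstant terms here are positive for large real $s$ and tend to zero. This function is thus nonconstant and finite at infinity, so it has a finite pole. Its residue there is $\lambda+\mu$.

Up to the mirror and the exchange of the two states, four cases remain. In each we choose the point shown.

| $v$ | line | $(u,w)$ for $a$ | $(u,w)$ for $a+v$ |
|---|---|---|---|
| $\alpha$ | $u=-1$ | $(-1,1)$ | $(1,2)$ |
| $2\alpha$ | $u=-2$ | $(-2,-1)$ | $(2,1)$ |
| $\alpha-\beta$ | $w=u+1$ | $(1,2)$ | $(2,1)$ |
| $\alpha+\beta$ | $u+w=-3$ | $(1,-4)$ | $(4,-1)$ |

In the first row, exactly one term of the trace is singular. In the other rows, the off-diagonal entries are finite and each diagonal entry has exactly one singular term. In every case $E_2$ has a pole, and $r$ is a nonzero rational multiple of a single square $(\nu\pm\eta)^2$. ∎

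Choose a pole $\mathfrak p$ as in Lemma 4(b). Since $Q(\tilde a)=Q(a)-\omega_0$, the parameter $\tilde s$ is finite at $\mathfrak p$. Since $\tilde E_2=E_2-\omega_2$, the function $\tilde E_2$ has a pole there too. Lemma 4(a), applied to $\tilde a$, gives $\tilde s_0$, $\tilde r$ and $\tilde\eta$, and

$$\omega_0=6(\eta^2-\tilde\eta^2)\in\mathbb Q .$$

The relation $Q(a)-Q(\tilde a)=\omega_0$ between $s$ and $\tilde s$ is therefore defined over $\mathbb Q$. The ratio $r/\tilde r$ is the value of $(s-s_0)/(\tilde s-\tilde s_0)$ at $\mathfrak p$. This is the value of an element of the function field $\mathbb Q(s,\tilde s)$ at one of its places, so it is an algebraic number.

Because $\nu$ is transcendental, $r$ and $\tilde r$ are proportional as polynomials in $\nu$. Now

$$r=(\lambda+\mu)(\nu^2+\eta^2)+2\eta(\lambda-\mu)\nu,\qquad\lambda+\mu\ne0,$$

so the ratio of the constant coefficient to the leading one is $\eta^2$. Hence $\eta^2=\tilde\eta^2$ and $\omega_0=0$. This contradiction completes the proof of Proposition 1. ∎

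## References

1. A. Camacho-Guardian and R. Paredes, *Intrinsic decoherence and purity in a Bose quantum fluid in a triple well potential*, arXiv:1306.2650.
2. K. Wittmann W., E. R. Castro, A. Foerster and L. F. Santos, arXiv:2111.13714.
3. G. Nakerst and M. Haque, arXiv:2012.06361 and arXiv:2203.09953.
4. I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).
5. P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
6. P. Reimann, Phys. Rev. Lett. **101**, 190403 (2008).
7. N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E **79**, 061103 (2009).
8. A. J. Short and T. C. Farrelly, *Quantum equilibration in finite time*, arXiv:1110.5759.
9. W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885, and the earlier result of Y. Huang that it extends.
10. Y. Huang and A. W. Harrow, arXiv:1907.13392.
11. N. Shiraishi, arXiv:2612.33816.
12. J. P. Keating, N. Linden and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).
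13. N. Shiraishi and H. Tasaki, J. Stat. Phys. **191**, 82 (2024).
14. T. Benoist, V. Jakšić, C.-A. Pillet, A. Szczepanek and C. Vogel, arXiv:2611.12701.
15. H. Knörrer and E. Trubowitz, Comment. Math. Helv. **65**, 114 (1990).
16. W. Liu, arXiv:2210.10532 and arXiv:2609.16763.
17. T. Kato, *Perturbation Theory for Linear Operators* (Springer), chapter II.
18. C. Bloch, Nucl. Phys. **6**, 329 (1958).
19. C. C. Chang and H. J. Keisler, *Model Theory* (North-Holland), chapter 4.
20. S. Lang, *Fundamentals of Diophantine Geometry* (Springer), chapter 9.
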